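\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Ai}{\mathbf{A}_{[i]}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\wbar}{\overline{w}}
\newcommand{\bwbar}{\overline{\mathbf{w}}}
\newcommand{\what}{\widehat{w}}
\newcommand{\bwhat}{\widehat{\mathbf{w}}}
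\newcommand{\calT}{\mathcal{T}}
\newcommand{\calH}{\mathcal{H}}

\title{A One-Lemma Analysis of the Lewis Fixed-Point Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Padmanabhan~\cite{Pad26} recently proved that, for every $p>2$, iterating the equation that defines the $\ell_p$ block Lewis weights computes them to coordinatewise relative error $\eps$ in $O(p\log(p\sqrt R/\eps))$ leverage-score rounds, where $R$ is the sum of the ranks of the blocks. That proof establishes a contraction in KL divergence, and then passes through a log-determinant divergence and a spectral approximation to reach the output. We prove the same theorem, for the same algorithm and number of rounds, from a single lemma.

In a suitable basis, a Lewis update rescales a table of nonnegative numbers, normalizes its columns, and sums its rows. Jensen's inequality along the rows and an identity along the columns then give the contraction together with a remainder, and this remainder already bounds the error of the output. The proof uses no determinants, derivatives, or cited lemmas. It also covers approximate leverage scores, where averaging the last few outputs relaxes the required accuracy by a factor of $\sqrt p$.
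\end{abstract}

\section{Introduction}

Lewis weights~\cite{Lew78} play for the $\ell_p$ norm the role that leverage scores play for the $\ell_2$ norm: they say how much each row of a matrix matters. They are used in row sampling~\cite{CP15}, in interior-point methods~\cite{LS19}, and, in block form, in sparsifying sums of norms~\cite{JLLS23}. The weights solve a fixed-point equation, and it is now known that iterating this equation finds them quickly for all $p>2$~\cite{Pad26}. We ask: \emph{How little is needed to prove this?} Our answer is one diagonalization and a few scalar inequalities.

\begin{definition}[Block Lewis weights~\cite{JLLS23}]\label{def:lw}
Let $p>2$, and let $\bA\in\R^{m\times n}$ have rank $n$ and consist of nonzero row blocks $\bA_{[1]},\dots,\bA_{[k]}$. Put $\gamma:=1-2/p$. For $\bw\in\R^k_{>0}$, define
\[
\bG(\bw):=\sum_{i=1}^k w_i^\gamma\,\Ai^\top\Ai,
\qquad
\calT_i(\bw):=w_i^\gamma\Tr\bigl(\Ai\bG(\bw)^{-1}\Ai^\top\bigr).
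\]
The vector of $\ell_p$ block Lewis weights is the unique $\bwbar\in\R^k_{>0}$ with $\calT(\bwbar)=\bwbar$.
\end{definition}

Let $\bW$ be the $m\times m$ diagonal matrix that carries $w_i$ on every row of block $i$. Then $\calT_i(\bw)$ is the sum, over block $i$, of the leverage scores of $\bW^{\gamma/2}\bA$. Evaluating $\calT$ therefore costs one leverage-score-vector computation. Blocks with one row each give the ordinary Lewis weights. Existence and uniqueness of $\bwbar$ are known; Appendix~\ref{app:exist} recalls why.

\subsection{Our contribution}

We give a simpler proof of the main theorem of~\cite{Pad26}. Throughout, $r_i:=\operatorname{rank}(\Ai)$ and $R:=\sum_i r_i$.

\begin{theorem}[{Block Lewis weights; \cite[Theorem 1.3]{Pad26}}]\label{thm:main}
For $\bA$ and $p>2$ as in Definition~\ref{def:lw} and any $\eps\in(0,1)$, the output $\bwhat$ of Algorithm~\ref{alg:main} satisfies
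\begin{equation}\label{eq:goal}
(1-\eps)\wbar_i\le\what_i\le(1+\eps)\wbar_i\qquad\text{for all }i\in[k].
\end{equation}
The algorithm makes at most $\lceil p\log(8p\sqrt R/\eps)\rceil$ exact leverage-score-vector computations, each on a copy of $\bA$ whose blocks have been multiplied by positive scalars.
\end{theorem}

\noindent When all blocks are single rows, $R=m$, and the theorem reads as follows.

\begin{corollary}
For $p>2$, the $\ell_p$ Lewis weights of a rank-$n$ matrix in $\R^{m\times n}$ without zero rows can be computed to coordinatewise relative error $\eps$ in $O(p\log(p\sqrt m/\eps))$ exact leverage-score rounds.
\end{corollary}

\noindent The same lemma handles inexact leverage scores. Part (a) below is~\cite[Theorem 1.5]{Pad26}. To our knowledge, part (b) is new. Neither part is needed for Theorem~\ref{thm:main}.

\begin{theorem}[Approximate leverage scores]\label{thm:approx}
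In the setting of Theorem~\ref{thm:main}, the iteration of Section~\ref{sec:approx} achieves \eqref{eq:goal} in $O(p\log(p\sqrt R/\eps))$ rounds. It suffices that each round compute the leverage scores up to factors $e^{\pm\eta}$, where
\begin{enumerate}
\item[(a)] $\eta\le\eps/(8p^2\sqrt n)$, if the output is taken from the last round; or
\item[(b)] $\eta\le\eps/(8p^{3/2}\sqrt n)$, if the output is an average over the last $\lceil p\rceil$ rounds.
\end{enumerate}
\end{theorem}

\paragraph{Proof technique.}
Let $\Phi(\bw)$ be the KL divergence from $\bwbar$ to $\bw$, and let $E(\bw)$ measure the worst coordinate of the answer that the algorithm would return from $\bw$. Lemma~\ref{lem:step} states that
\[
\Phi(\calT(\bw))+E(\bw)^2\le\gamma\,\Phi(\bw).
\]
The first term gives geometric decay, and the second gives the coordinatewise guarantee. To prove the inequality, we diagonalize $\bG(\bwbar)$ and $\bG(\bw)$ together. This exhibits $\bwbar$ and $\calT(\bw)$ as the row sums of two nonnegative $k\times n$ tables whose columns sum to one. The rest is a calculation with the entries of these tables.

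\subsection{Prior work}

\paragraph{Computing Lewis weights.}
Cohen and Peng~\cite{CP15} gave a contractive iteration for $p<4$. For $p\ge4$, Fazel, Lee, Padmanabhan, and Sidford~\cite{FLPS22} reached high precision in $O(p^3\log(mp/\eps))$ rounds, and Gribling, Sidford, and Zhang~\cite{GSZ26} in $O(p^2\log(m/\eps))$ rounds. The row-wise iteration $\bw\mapsto\calT(\bw)$ was used by Lee~\cite{Lee16} to obtain one-sided approximations.

\paragraph{Earlier analyses of the iteration.}
The closest work is~\cite{Pad26}, from which we take the algorithm, the potential, and the bound on its initial value. The proof there has four stages.
\begin{enumerate}
\item The KL contraction follows from Jensen's, matrix Cauchy--Schwarz, and H\"older's inequalities.
\item A log-determinant divergence between $\bG(\bw)$ and $\bG(\bwbar)$ is bounded by the KL divergence. This uses the gradient of $\mathbf x\mapsto\log\det\bG(e^{\mathbf x})$ and its convexity, proved by Cauchy--Binet.
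\item A lemma from~\cite{GSZ26} turns that bound into a spectral approximation.
\item The spectral approximation is inverted and traced against each block.
\end{enumerate}
Lemma~\ref{lem:step} replaces all four. Two other proofs of the first stage are known. One, also in~\cite{Pad26}, uses entropic independence of volume sampling. The other, found independently by Li Chen for the row-wise case, uses the Ball--Barthe inequality. More recently, Chu and Li~\cite{CL26} treated Lewis weights within a mirror-descent framework for multiplicative gradient methods, bounding an optimization error and then converting it into a coordinatewise estimate. We know Chen's manuscript only through its description in~\cite{Pad26}, and have seen only excerpts of~\cite{CL26}.

\paragraph{Origins of the scalar steps.}
Our ingredients are classical. Normalizing the columns of a table is half of a Sinkhorn step. Our row step is the data-processing inequality, and our column step is the bias--variance identity for the Itakura--Saito divergence (see~\cite{BMDG05}). Tracking the relative entropy to the optimum of a multiplicative algorithm goes back at least to Arimoto~\cite{Ari72}, and contractions with a remainder are standard in mirror descent~\cite{LFN18,GSZ26}. Our contribution is the reduction of the Lewis update to these scalar facts, with a remainder that controls the output directly.

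\subsection{Notation and preliminaries}

We write $[k]:=\{1,\dots,k\}$, use natural logarithms, and assume exact real arithmetic, as does~\cite{Pad26}. Note that $0<\gamma<1$ and $\bG(\bw)\succ\mathbf 0$.

\begin{fact}\label{fact:lev}
For every $\bw\in\R^k_{>0}$, we have $\sum_i\calT_i(\bw)=n$ and $0<\calT_i(\bw)\le r_i$. In particular, $\sum_i\wbar_i=n$ and $\wbar_i\le r_i$.
\end{fact}
\begin{proof}
The orthogonal projector onto the column space of $\bW^{\gamma/2}\bA$ has trace $n$. Its $i$th diagonal block has trace $\calT_i(\bw)$, rank $r_i\ge1$, and eigenvalues in $[0,1]$.
\end{proof}

Let $\phi(z):=z-1-\log z$ for $z>0$. This function is convex and nonnegative, and
\begin{equation}\label{eq:phi}
\phi(z^\gamma)\le\gamma\,\phi(z),\qquad (\sqrt z-1)^2\le\phi(z).
\end{equation}
The first bound is Bernoulli's inequality $z^\gamma\le1+\gamma(z-1)$. In the second, the two sides differ by $2\phi(\sqrt z)$. Finally, for $\bw\in\R^k_{>0}$ we define the output rule, its error, and the potential:
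\[
\calH_i(\bw):=\Bigl(\frac{\calT_i(\bw)}{w_i^\gamma}\Bigr)^{p/2},\quad
E(\bw):=\max_{i}\Bigl|\Bigl(\frac{\wbar_i}{\calH_i(\bw)}\Bigr)^{1/p}-1\Bigr|,\quad
\Phi(\bw):=\sum_{i}\wbar_i\,\phi\Bigl(\frac{w_i}{\wbar_i}\Bigr).
\]
We always have $\Phi\ge0$. If $\sum_iw_i=n$, then $\Phi(\bw)$ equals the KL divergence $\sum_i\wbar_i\log(\wbar_i/w_i)$.

\section{Algorithm and analysis}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:exact} and Theorem~\ref{thm:approx} in Section~\ref{sec:approx}.

\subsection{Computing via exact leverage scores}\label{sec:exact}

Algorithm~\ref{alg:main} is that of~\cite{Pad26}, with its parameters unchanged.

\begin{algorithm}[ht]
\caption{Fixed-point iteration~\cite{Pad26}}\label{alg:main}
\begin{algorithmic}[1]
\If{$R=n$} \Return $\bwhat:=(r_1,\dots,r_k)$.
\EndIf
\State Set $w_i^{(0)}:=nr_i/R$ for $i\in[k]$, and $N:=\lceil p\log(8p\sqrt R/\eps)\rceil$.
\For{$t=0,\dots,N-1$} $\bw^{(t+1)}:=\calT(\bw^{(t)})$.
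\EndFor
\State \Return $\bwhat:=\calH(\bw^{(N-1)})$, that is, $\what_i=\bigl(w_i^{(N)}/(w_i^{(N-1)})^\gamma\bigr)^{p/2}$.
\end{algorithmic}
\end{algorithm}

\subsubsection{One update controls both the potential and the output}

\begin{lemma}\label{lem:step}
Let $\bw\in\R^k_{>0}$, and put $y_i:=(w_i/\wbar_i)^\gamma$. Then
\[
\Phi(\calT(\bw))+E(\bw)^2\;\le\;\sum_i\wbar_i\,\phi(y_i)\;\le\;\gamma\,\Phi(\bw).
\]
\end{lemma}

\begin{proof}
The second inequality is immediate from \eqref{eq:phi}. For the first, choose a basis $\bs_1,\dots,\bs_n$ of $\R^n$ that is orthonormal for $\bG(\bwbar)$ and orthogonal for $\bG(\bw)$, and let $\lambda_j:=\bs_j^\top\bG(\bw)\bs_j>0$. Thus $\bG(\bwbar)^{-1}=\sum_j\bs_j\bs_j^\top$ and $\bG(\bw)^{-1}=\sum_j\bs_j\bs_j^\top/\lambda_j$. Set $c_{ij}:=\wbar_i^\gamma\|\Ai\bs_j\|_2^2\ge0$. The definitions of $\bG$ and $\calT$ give, respectively,
\begin{align}
\sum_i c_{ij}&=1, & \sum_i c_{ij}\frac{y_i}{\lambda_j}&=1, \label{eq:cols}\\
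\sum_j c_{ij}&=\calT_i(\bwbar)=\wbar_i, & \sum_j c_{ij}\frac{y_i}{\lambda_j}&=\calT_i(\bw). \label{eq:rows}
\end{align}
By \eqref{eq:rows}, the ratio $\calT_i(\bw)/\wbar_i$ is the average of the numbers $y_i/\lambda_j$ with weights $c_{ij}/\wbar_i$. Hence
\begin{equation}\label{eq:chain}
\Phi(\calT(\bw))
\le\sum_{i,j}c_{ij}\,\phi\Bigl(\frac{y_i}{\lambda_j}\Bigr)
=\sum_{i,j}c_{ij}\bigl(\phi(y_i)-\phi(\lambda_j)\bigr)
=\sum_i\wbar_i\,\phi(y_i)-\sum_j\phi(\lambda_j).
\end{equation}
The first step is Jensen's inequality. The second uses the identity
\[
\phi(y_i/\lambda_j)=\phi(y_i)-\phi(\lambda_j)+(1-\lambda_j)(y_i/\lambda_j-1),
\]
whose last term vanishes when summed over $i$ against $c_{ij}$, by \eqref{eq:cols}. The third uses the row and column sums of $(c_{ij})$.

By \eqref{eq:rows} again, $(\calH_i(\bw)/\wbar_i)^{2/p}=\calT_i(\bw)/(\wbar_iy_i)$ is an average of the numbers $1/\lambda_j$. So $(\wbar_i/\calH_i(\bw))^{1/p}$ lies between the smallest and the largest $\sqrt{\lambda_j}$, and \eqref{eq:phi} gives
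\[
E(\bw)^2\le\max_j\bigl(\sqrt{\lambda_j}-1\bigr)^2\le\sum_j\phi(\lambda_j).
\]
Adding this to \eqref{eq:chain} proves the lemma.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
If $R=n$, Fact~\ref{fact:lev} forces $\wbar_i=r_i$ for all $i$, so the output is exact. Otherwise, the algorithm evaluates $\calT$ exactly $N$ times. Since $\sum_iw_i^{(0)}=n$ and $\wbar_i/w_i^{(0)}\le R/n$, we have $\Phi(\bw^{(0)})\le n\log(R/n)\le R$. Applying Lemma~\ref{lem:step} in each round gives
\[
E(\bw^{(N-1)})^2\le\gamma\,\Phi(\bw^{(N-1)})\le\gamma^NR\le e^{-2N/p}R\le\Bigl(\frac{\eps}{8p}\Bigr)^2.
\]
In particular,
\begin{equation}\label{eq:suffices}
\bigl|(\wbar_i/\what_i)^{1/p}-1\bigr|\le\frac{\eps}{2p}\qquad\text{for all }i\in[k].
\end{equation}
Therefore both $\wbar_i/\what_i$ and $\what_i/\wbar_i$ are at least $(1-\frac{\eps}{2p})^p\ge1-\frac\eps2$. Since $(1-\frac\eps2)^{-1}\le1+\eps$, this implies \eqref{eq:goal}.
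\end{proof}

\begin{remark}
The sum $\sum_j\phi(\lambda_j)$ in \eqref{eq:chain} is the log-determinant divergence that appears in~\cite{Pad26}. There, this divergence and $\Phi(\calT(\bw))$ are each bounded by $\gamma\Phi(\bw)$, by separate arguments. The single line \eqref{eq:chain} yields the same bound for their sum. This stronger form is what gives Theorem~\ref{thm:approx}(b).
\end{remark}

\subsection{Computing via approximate leverage scores}\label{sec:approx}

Suppose now that round $t$ provides only $\widetilde u_i^{(t)}=\calT_i(\bw^{(t)})e^{\zeta_i^{(t)}}$, with arbitrary errors $|\zeta_i^{(t)}|\le\eta$. Row leverage scores that are accurate up to factors $e^{\pm\eta}$ have block sums of this form. Following~\cite{Pad26}, we keep the first line and the starting point of Algorithm~\ref{alg:main}, and define the next iterate and a candidate output by
\[
w_i^{(t+1)}:=\frac{n\,\widetilde u_i^{(t)}}{\sum_\ell\widetilde u_\ell^{(t)}},
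\qquad
v_i^{(t)}:=\Bigl(\frac{\widetilde u_i^{(t)}}{(w_i^{(t)})^\gamma}\Bigr)^{p/2}.
\]
Let $N$ be as in Algorithm~\ref{alg:main}; any larger value works too. In case (a) we return $\what_i:=v_i^{(N-1)}$. In case (b) we run $L:=\lceil p\rceil$ further rounds and return
\[
\what_i:=\Bigl(\frac1L\sum_{t=N}^{N+L-1}\bigl(v_i^{(t)}\bigr)^{-1/p}\Bigr)^{-p}.
\]

\subsubsection{The one-step inequality survives with an additive error}

We evaluate the potential before the noise is added. Put $\bu^{(0)}:=\bw^{(0)}$ and $\bu^{(t+1)}:=\calT(\bw^{(t)})$, and abbreviate $\Phi_t:=\Phi(\bu^{(t)})$, $E_t:=E(\bw^{(t)})$, and $\Delta:=np^2\eta^2$.

\begin{lemma}\label{lem:noisy}
If $p\eta\le1$, then $\Phi_{t+1}+E_t^2\le\gamma\,\Phi_t+(1-\gamma)\Delta$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:lev}, the normalizing factor in each update lies in $[e^{-\eta},e^\eta]$. Hence $w_i^{(t)}=u_i^{(t)}e^{\xi_i}$ with $|\xi_i|\le2\eta$. Let $\sigma_i:=\gamma\xi_i/(1-\gamma)$, so that $|\sigma_i|\le p\eta\le1$. The function $\sigma\mapsto\phi(e^\sigma)=e^\sigma-1-\sigma$ is convex, and it is at most $\sigma^2$ on $[-1,1]$. Therefore
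\[
\phi\Bigl(\bigl(w_i^{(t)}/\wbar_i\bigr)^\gamma\Bigr)
=\phi\Bigl(\bigl(u_i^{(t)}/\wbar_i\bigr)^\gamma e^{(1-\gamma)\sigma_i}\Bigr)
\le\gamma\,\phi\bigl(u_i^{(t)}/\wbar_i\bigr)+(1-\gamma)p^2\eta^2.
\]
Multiply by $\wbar_i$, sum over $i$, and apply the first inequality of Lemma~\ref{lem:step}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:approx}}

\begin{proof}
Assume $R>n$, and let $\delta:=\eps/(8p)$. In both cases $\eta\le\delta$, so Lemma~\ref{lem:noisy} applies. As before, $\Phi_0\le R$ and $\gamma^NR\le\delta^2$. Induction gives $\Phi_t\le\gamma^tR+\Delta$, and then
\[
\Phi_N+E_{N-1}^2\le\delta^2+\Delta.
\]
In case (a), $\Delta\le\delta^2$, so $E_{N-1}\le2\delta$. In case (b), $\Delta\le p\delta^2$. Summing Lemma~\ref{lem:noisy} over the last $L$ rounds and using $\gamma\Phi_t\le\Phi_t$, we obtain
\[
\sum_{t=N}^{N+L-1}E_t^2\le\Phi_N+\frac{2L}{p}\Delta\le(1+p+2L)\delta^2\le4L\delta^2.
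\]
By Cauchy--Schwarz, the mean of these $E_t$ is at most $2\delta$.

It remains to account for the noise in the candidates. We have $(\wbar_i/v_i^{(t)})^{1/p}=(\wbar_i/\calH_i(\bw^{(t)}))^{1/p}e^{-\zeta_i^{(t)}/2}$, and the last factor is within $\eta\le\frac12$ of $1$. Thus
\[
\bigl|(\wbar_i/v_i^{(t)})^{1/p}-1\bigr|\le\tfrac32E_t+\eta.
\]
Take $t=N-1$ in case (a), and average over the last $L$ rounds in case (b). Either way, $|(\wbar_i/\what_i)^{1/p}-1|\le4\delta=\eps/(2p)$. This is \eqref{eq:suffices}, which implies \eqref{eq:goal}.
\end{proof}

\appendix
\section{Omitted justification of Definition~\ref{def:lw}}\label{app:exist}

Theorem~\ref{thm:main} takes $\bwbar$ as given, so this appendix is not part of its proof. We include the standard variational argument for completeness.

For existence, let $\bw$ maximize the continuous function $\det\bG$ over the compact set $\{\bw\ge\mathbf 0:\sum_iw_i=n\}$; then $\bG(\bw)\succ\mathbf 0$. Suppose that $w_i=0$ for some $i$. Moving to $(1-\theta)\bw+\theta n\mathbf e_i$ multiplies the determinant by at least
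\[
(1-\theta)^{\gamma n}\Bigl(1+(\theta n)^\gamma\Tr\bigl(\Ai\bG(\bw)^{-1}\Ai^\top\bigr)\Bigr).
\]
Since $\gamma<1$ and $\Ai\ne\mathbf 0$, this exceeds $1$ for small $\theta>0$, a contradiction. So $\bw$ is positive, and by the Lagrange condition, $\partial_i\log\det\bG(\bw)=\gamma\calT_i(\bw)/w_i$ does not depend on $i$. Both $\bw$ and $\calT(\bw)$ sum to $n$, hence $\calT(\bw)=\bw$.

For uniqueness, note that the proof of Lemma~\ref{lem:step} uses only that $\bwbar$ is some positive fixed point. Any positive fixed point $\bw$ therefore satisfies $\Phi(\bw)\le\gamma\Phi(\bw)$. This forces $\Phi(\bw)=0$, and so $\bw=\bwbar$.

\end{document}
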